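\documentclass[10pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\uu}{\mathbf{u}}

\begin{document}

\title[The fourth moment over function fields]{A short proof of the fourth moment formula for quadratic Dirichlet $L$--functions over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Florea's asymptotic formula for the fourth moment of quadratic Dirichlet $L$--functions over $\mathbb{F}_q[T]$, with $q$ fixed and the genus $g$ growing. The proof uses quadratic reciprocity and the functional equation, but not the Riemann hypothesis. It also reduces the error term from $O(q^{2g+1}g^{7+\frac12+\epsilon})$ to $O(q^{2g+1})$, and so gives every term of the polynomial conjectured by Andrade and Keating except the constant one.
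\end{abstract}

\maketitle

\section{Introduction}

Let $\HH_{2g+1}$ be the set of monic square-free polynomials of degree $2g+1$ in $\mathbb{F}_q[T]$. This paper concerns the fourth moment of $L(\frac12,\chi_D)$ over $D\in\HH_{2g+1}$ when $q$ is fixed. Our result is as follows.

\begin{theorem}\label{main}
Let $q\equiv1\pmod 4$ be a prime power. For $g\ge1$,
\begin{equation}\label{full}
\sum_{D\in\HH_{2g+1}}L(\tfrac12,\chi_D)^4=\frac{q^{2g+1}}{\zeta_q(2)}\,Q(2g+1)+O(q^{2g+1}),
\end{equation}
where $\zeta_q(2)=(1-1/q)^{-1}$ and $Q$ is the polynomial of degree $10$ in \eqref{Q}. In particular,
\begin{equation}\label{three}
\sum_{D\in\HH_{2g+1}}L(\tfrac12,\chi_D)^4=q^{2g+1}(a_{10}g^{10}+a_9g^9+a_8g^8)+O(q^{2g+1}g^7),
\end{equation}
with $a_{10},a_9,a_8$ given by \eqref{coeffs}. The implied constants depend only on $q$.
\end{theorem}

Florea \cite{F4} proved \eqref{three} for primes $q\equiv 1\pmod 4$, with the error $O(q^{2g+1}g^{7+\frac12+\epsilon})$. Our main purpose is to give a simpler proof of that theorem.

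Over $\mathbb{Q}$, the first two moments of quadratic Dirichlet $L$--functions are due to Jutila \cite{J} and the third to Soundararajan \cite{S1}. Conjectures for all moments were made by Keating and Snaith \cite{KS} and, with lower order terms, by Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS}. Shen \cite{Sh} found the leading term of the fourth moment under GRH, following the treatment by Soundararajan and Young \cite{SY} of the second moment of quadratic twists of a modular form. Li \cite{Li} removed GRH from \cite{SY} by enlarging the family with squares of primes. Using his method, Shen and Stucky \cite{SS} obtained four main terms of the smoothed fourth moment unconditionally.

Over function fields, the first moment was evaluated by Andrade and Keating \cite{AK1}. Florea refined their formula \cite{F1} and computed the second and third moments \cite{F23}. Her proof for the fourth moment \cite{F4} derives upper bounds for shifted moments from the Riemann hypothesis by the method of \cite{S2}, evaluates two main terms after Poisson summation, and extracts the lower order terms recursively. Diaconu, Pa\c{s}ol and Popa \cite{DPP} used multiple Dirichlet series to obtain a power saving for a weighted fourth moment, taken over all monic polynomials. The homological results of Bergstr\"om, Diaconu, Petersen and Westerland \cite{BDPW} and of Miller, Patzt, Petersen and Randal-Williams \cite{MPPRW} give each moment over $\HH_{2g+1}$ with a power saving once $q$ is large enough. For such $q$ they are stronger than \eqref{full}, but they do not cover all the fields in Florea's theorem.

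Andrade and Keating \cite{AK2} conjectured that \eqref{full} holds with the error $o(q^{2g+1})$. In the variables $u_j=z_j\log q$, and with $e^{-\uu}=(e^{-u_1},\dots,e^{-u_4})$, their polynomial is
\begin{equation}\label{Q}
Q(2g+1)=\frac{2^4}{4!}\frac1{(2\pi i)^4}\oint\!\cdots\!\oint
\frac{\A(e^{-\uu})\,e^{g(u_1+\dots+u_4)}}{\prod_{i\le j}(1-e^{-u_i-u_j})}\,
\frac{\prod_{i<j}(u_j^2-u_i^2)^2}{(u_1u_2u_3u_4)^7}\,du_1\cdots du_4 .
\end{equation}
The contours are small circles about $0$, and $\A$ is the product over monic irreducibles
\begin{equation}\label{A}
\A(\x)=\prod_P\Big(1+\frac1{|P|}\Big)^{-1}
\bigg(\frac1{|P|}+\frac12\sum_{\pm}\prod_{i=1}^4\Big(1\pm\frac{x_i^{d(P)}}{\sqrt{|P|}}\Big)^{-1}\bigg)
\prod_{i\le j}\Big(1-\frac{(x_ix_j)^{d(P)}}{|P|}\Big),
\end{equation}
where $d(f)$ is the degree of $f$ and $|f|=q^{d(f)}$.

Besides Poisson summation, used as in \cite{S1,F1,F4}, we borrow two ideas. The first is to multiply a product of $L$--functions by a Weyl denominator and to average one coefficient at a time. This has its origin in the random matrix computations of Bump and Gamburd \cite{BG}. It was brought to function fields by Sawin \cite{Sa}, and the resulting expansion in symplectic characters underlies \cite{BDPW}. The second is Li's enlargement of the family \cite[Lemma 3.1]{Li}. Our contribution is to combine them. The Weyl denominator removes the secondary main term from the Poisson formula, and it supplies quantities for which Li's argument is short and loses no power of $g$.

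\section{Background and tools}

\subsection{$L$--functions over function fields}

Let $\M$ be the set of monic polynomials and $\HH$ the set of square-free ones in $\M$. A subscript specifies the degree, and $P$ is always a monic irreducible. Implied constants depend only on $q$ and on a small $\epsilon>0$.

For $D,f\in\M$ let $\chi_D(f)=(\frac Df)$ be the Jacobi symbol, and put
\[
L_D(x)=\sum_{f\in\M}\frac{\chi_D(f)}{\sqrt{|f|}}\,x^{d(f)}.
\]
Thus $L(\frac12,\chi_D)=L_D(1)$ and $L_1(x)=(1-\sqrt q\,x)^{-1}$. We quote two classical facts, for which see \cite{R}. One is quadratic reciprocity, which for $q\equiv1\pmod4$ reads $\chi_D(f)=\chi_f(D)$. The other is the functional equation. Let $L_D^*=L_D$ if $D\in\HH_{2g+1}$, and $L_D^*(x)=L_D(x)/(1-x/\sqrt q)$ if $D\in\HH_{2g+2}$, where $g\ge0$. Then $L_D^*$ is a polynomial and
\begin{equation}\label{fe}
L_D^*(x)=x^{2g}L_D^*(1/x).
\end{equation}

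We work with formal power series in $\x=(x_1,\dots,x_4)$, and sometimes in a fifth variable $y$. The symbol $[\x^\n]$ extracts the coefficient of $x_1^{n_1}\cdots x_4^{n_4}$ from the product that follows it, and $|\n|=n_1+\dots+n_4$. Coefficients with a negative index are zero. Put
\[
\LL_D(\x)=\prod_{i=1}^4L_D(x_i)=\sum_{f\in\M}\frac{\chi_D(f)\tau(f)}{\sqrt{|f|}},
\qquad \tau(f)=\sum_{f_1f_2f_3f_4=f}\ \prod_{i=1}^4x_i^{d(f_i)}.
\]
The polynomial $\tau(f)$ is multiplicative in $f$ and homogeneous of degree $d(f)$ in $\x$.

Let $\rho=q^{1/20}$. By \emph{the polydisc} we mean the set on which every variable has modulus less than $\rho$. We write $\|J\|$ for the supremum of $|J|$ there, with $\|J\|=\infty$ if the series $J$ does not converge there. By Cauchy's estimate,
\begin{equation}\label{cauchy}
\text{each coefficient of $J$ of total degree $k$ has modulus at most $\|J\|\rho^{-k}$.}
\end{equation}
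In particular, the product of $J$ with a series whose coefficients are $O(1)$ has coefficients $O(\|J\|)$. For $C,D\in\M$ the Euler product gives
\begin{equation}\label{imprim}
L_{C^2D}(x)=L_D(x)\prod_{P\mid C}\Big(1-\frac{\chi_D(P)x^{d(P)}}{\sqrt{|P|}}\Big),
\qquad\text{so}\qquad \|\LL_{C^2D}/\LL_D\|\ll|C|^\epsilon.
\end{equation}
Here and later we use the divisor bound $\prod_{P\mid C}O(1)\ll|C|^\epsilon$.

\subsection{Preliminary lemmas}

The Weyl denominator that we use is
\[
W=\Delta E,\qquad \Delta(\x)=\prod_{i<j}(x_i-x_j),\qquad E(\x)=\prod_{i\le j}(1-x_ix_j).
\]
Let $\sigma=u_1+\dots+u_4$, and let $\langle\Phi\rangle$ be the coefficient of $u_1u_2^3u_3^5u_4^7$ in the Taylor series of $\Phi(\uu)$ at $0$. Put
\[
\nu(\kk)=\langle e^{\kk\cdot\uu}\rangle=\frac{k_1k_2^3k_3^5k_4^7}{1!\,3!\,5!\,7!},
\qquad \Pi(\uu)=u_1u_2u_3u_4\prod_{i<j}(u_j^2-u_i^2)=\det(u_i^{2j-1}).
\]
The next identity takes the place of the approximate functional equation.

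\begin{lemma}\label{afe}
For $D\in\HH_{2g+1}$,
\[
L(\tfrac12,\chi_D)^4=\sum_{1\le k_1,\dots,k_4\le g+4}\nu(\kk)\,[\x^\n]W\LL_D,\qquad\text{where } n_i=g+4-k_i .
\]
\end{lemma}

\begin{proof}
Replacing one variable $x_i$ by $1/x_i$ multiplies $W$ by $-x_i^{-8}$, and multiplies $\LL_D$ by $x_i^{-2g}$. Hence
\[
\Phi(\uu)=e^{(g+4)\sigma}(W\LL_D)(e^{-\uu})=\sum_{\kk\in\mathbb{Z}^4}e^{\kk\cdot\uu}\,[\x^\n]W\LL_D
\]
is odd in each $u_i$. So $[\x^\n]W\LL_D$ is odd in each $k_i$. The same is true of $\nu(\kk)$, and therefore $\langle\Phi\rangle$ is $16$ times the sum in the lemma. On the other hand, the part of $W(e^{-\uu})$ of lowest degree is $16\,\Pi$, which has degree $16$. Since $\langle\Pi\rangle=1$, we get $\langle\Phi\rangle=16L_D(1)^4$.
\end{proof}

The next two lemmas are standard (see \cite{F1}, and \cite{S1} over $\mathbb{Q}$), and we include their proofs. Let $\eta$ be the quadratic character of $\mathbb{F}_q^\times$. Fix an additive character $\psi$ of $\mathbb{F}_q$ with $\sum_c\eta(c)\psi(c)=\sqrt q$. One exists, because for nontrivial $\psi$ the sum has square $q$, and rescaling the argument of $\psi$ by a non-square changes its sign. For $\alpha\in\mathbb{F}_q((1/T))$ let $e(\alpha)$ be the value of $\psi$ at the coefficient of $1/T$ in $\alpha$, and define
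\[
G(V,f)=\sum_{r\bmod f}\Big(\frac rf\Big)e\Big(\frac{rV}f\Big).
\]

\begin{lemma}\label{poisson}
For $f\in\M$ and $m\ge0$,
\[
\sum_{D\in\M_m}\chi_D(f)=\frac{q^m}{|f|}\Big(G(0,f)+\sum_{j\ge1}\gamma_j\sum_{V\in\M_{d(f)-m-j}}G(V,f)\Big),
\]
where $(\gamma_1,\gamma_2,\dots)$ is $(-1,q-1,q-1,\dots)$ if $d(f)$ is even, and $(\sqrt q,0,0,\dots)$ if $d(f)$ is odd.
\end{lemma}

\begin{proof}
Fourier inversion gives $\chi_D(f)=|f|^{-1}\sum_{|V'|<|f|}G(V',f)e(-DV'/f)$, where $V'=0$ is included. For $V'\ne0$, the sum of $e(-DV'/f)$ over $D\in\M_m$ vanishes unless $V'=cV$ with $c\in\mathbb{F}_q^\times$, $V\in\M_{d(f)-m-j}$ and $j\ge1$. It then equals $q^m\psi(-c)$ if $j=1$, and $q^m$ if $j\ge2$. Now sum over $c$, using $G(cV,f)=\eta(c)^{d(f)}G(V,f)$.
\end{proof}

\begin{lemma}\label{gauss}
The sum $G(V,f)$ is multiplicative in $f$. If $V=P^aV_1$ with $P\nmid V_1$ (where $a=\infty$ if $V=0$) and $b\ge1$, then
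\[
G(V,P^b)=\begin{cases}
\phi(P^b)&\text{if $b\le a$ and $b$ is even},\\
-|P|^a&\text{if $b=a+1$ is even},\\
(\frac{V_1}P)|P|^{a+1/2}&\text{if $b=a+1$ is odd},\\
0&\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
For coprime $f,h\in\M$ the Chinese remainder theorem gives $G(V,fh)=(\frac fh)(\frac hf)G(V,f)G(V,h)$, and the symbols cancel by reciprocity. If $b\le a$, the exponential is identically $1$. If $b\ge a+2$, the shift $r\mapsto r+sP^{b-a-1}$ multiplies the sum by $e(sV_1/P)$ for every $s$, so the sum vanishes. If $b=a+1$, the sum is $|P|^a\sum_{r\bmod P}(\frac rP)^be(rV_1/P)$. This is $-|P|^a$ for even $b$, and $|P|^a(\frac{V_1}P)G(1,P)$ for odd $b$.

To find $G(1,P)$, take $f=P$ and $m=d(P)-1$ in Lemma \ref{poisson}. By reciprocity this gives $q^{m/2}[x^m]L_P=\gamma_1G(1,P)/q$. By \eqref{fe}, $[x^m]L_P$ is $1$ for odd $d(P)$ and $-1/\sqrt q$ for even $d(P)$. In both cases $G(1,P)=\sqrt{|P|}$.
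\end{proof}

\subsection{An upper bound in mean square}

Let $w(x_1,x_2)=(x_1-x_2)(1-x_1^2)(1-x_1x_2)(1-x_2^2)$ be the analogue of $W$ in two variables. For $D\in\M$ and $m\ge1$, define the real numbers
\[
s_D(a,b)=[x_1^ax_2^b]\,w(x_1,x_2)L_D(x_1)L_D(x_2),\qquad
\beta_m(a,b)=q^{-m}\sum_{D\in\HH_m}s_D(a,b)^2 .
\]
Let $B(r)$ be the maximum of $\beta_m(a,b)$ over $1\le m\le r$ and all $a,b$, and let $B(r)=0$ for $r\le0$. It is finite, because $L_D$ is a polynomial for $D\in\HH_m$.

\begin{theorem}\label{upper}
We have $B(r)\ll1$, uniformly in $r$.
\end{theorem}

\begin{remark}
For $D\in\HH_{2g+1}$, the function $s_D(a,b)$ is zero or, up to sign, an irreducible character of $\mathrm{USp}(2g)$ evaluated at the Frobenius class of $D$. This explains why its mean square should be bounded. We do not use this interpretation.
\end{remark}

Theorem \ref{upper} is proved in Section \ref{secupper}. To pass from two variables to four, put
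\[
\delta=(x_1-x_2)(x_3-x_4),\qquad K=\prod_{i\le2<j}(1-x_ix_j),\qquad W_0=w(x_1,x_2)w(x_3,x_4)=\frac{\delta E}K .
\]
The polynomial $W_0$ divides $W$, and $[\x^\n]W_0\LL_D=s_D(n_1,n_2)s_D(n_3,n_4)$. By the Cauchy--Schwarz inequality, $\sum_{D\in\HH_m}|[\x^\n]W_0\LL_D|\le q^mB(m)$ for all $\n$ and all $m\ge1$. Together with \eqref{cauchy}, this shows that for arbitrary series $J_D(\x)$,
\begin{equation}\label{transfer}
\sum_{D\in\HH_m}\big|[\x^\n]W_0\LL_DJ_D\big|\ll q^mB(m)\max_D\|J_D\|\qquad(m\ge1).
\end{equation}

\subsection{Outline of the proof}

We make one application of Poisson summation, to the coefficients of $W\LL_D$ and $W_0\LL_D$ as $D$ runs over all monic polynomials of a given degree. The frequency $V=0$ is evaluated in Section \ref{seczero}. Square frequencies need only an upper bound (Section \ref{secsquare}), because the factors $x_i-x_j$ separate the poles of $\LL_1$. The other frequencies are bounded in terms of $B$ (Section \ref{secnonsquare}).

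These estimates are used twice. With the weight $W$, they give the average of each coefficient in Lemma \ref{afe} with an error that decays exponentially in $|\kk|$. Since $\nu(\kk)$ is a polynomial independent of $g$, the errors add up to $O(1)$. With the weight $W_0$, and after enlarging the family, they give $B(r)\le O(1)+\frac12B(r)$, which is Theorem \ref{upper}. That theorem is used only in Section \ref{secproof}.

\section{Setup of the problem}

Let $U\in\{W,W_0\}$, $C\in\M$, $m\ge0$ and $\n\in\mathbb{Z}_{\ge0}^4$. We study
\[
S_U=S_U(C,m,\n)=\sum_{D\in\M_m}[\x^\n]U\LL_{C^2D}.
\]
The effect of $C^2$ is to restrict the sum over $f$ to $(f,C)=1$. With $f$ and $V$ running over monic polynomials, define
\[
\mathcal{D}_C(\x)=\sum_{(f,C)=1}\frac{G(0,f)\tau(f)}{|f|^{3/2}},\qquad
\mathcal{G}_C(\x,y)=\sum_{V}\frac{y^{d(V)}}{\sqrt{|V|}}\sum_{(f,C)=1}\frac{G(V,f)\tau(f)}{|f|}.
\]
Lemma \ref{poisson} gives
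\begin{equation}\label{dual}
S_U=q^m[\x^\n]U\mathcal{D}_C+\sum_{j\ge1}\gamma_j\,q^{(m-j)/2}\,[\x^\n y^{|\n|-m-j}]\,U(y\x)\,\mathcal{G}_C(\x,y).
\end{equation}
Indeed, a monomial of $U$ of degree $t$ pairs only with those $f$ that have $d(f)=|\n|-t$. Since $t$ is always even, the $\gamma_j$ depend only on the parity of $|\n|$. The condition $d(V)=d(f)-m-j$ becomes $t+d(V)=|\n|-m-j$, which is detected by the power of $y$. When it holds, $q^m/\sqrt{|f|}=q^{(m-j)/2}/\sqrt{|V|}$.

We group the frequencies by their square-free part. Factorizations of this kind also appear in \cite{F4,SS}.

\begin{lemma}\label{euler}
There are series $H_{C,V}(\x,y)$, with $\|H_{C,V}\|\ll|C|^\epsilon$ uniformly in $V$, such that
\[
\mathcal{G}_C(\x,y)=\frac{E(\x)}{(1-y^2)E(y\x)}\sum_{V\in\HH}\frac{y^{d(V)}}{\sqrt{|V|}}\,\LL_V(\x)H_{C,V}(\x,y).
\]
\end{lemma}

\begin{proof}
Write each frequency as $Vl^2$ with $V\in\HH$ and $l\in\M$, and fix $V$. For a given $P$ put $X_i=x_i^{d(P)}$, $Y=y^{d(P)}$ and $\chi=\chi_V(P)$. Let $h_b=\tau(P^b)$, which is the sum of all monomials of degree $b$ in the $X_i$. By Lemma \ref{gauss}, the sum over $l$ and $f$ is $y^{d(V)}/\sqrt{|V|}$ times an Euler product with factors
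\begin{equation}\label{local}
\sum_{a\ge0}\ \sum_{0\le b\le2a+2}\frac{G(VP^{2a},P^b)}{|P|^{a+b}}\,h_bY^{2a},
\end{equation}
where only $b=0$ is kept if $P\mid C$.

On the polydisc, $|Y|\le|P|^{1/20}$ and $|h_b|\le(b+1)^3|P|^{b/20}$. Since $|G(\cdot,P^b)|\le|P|^b$, the terms with $a\ge2$ contribute $O(|P|^{-3/2})$. We evaluate those with $a\le1$ by Lemma \ref{gauss}. This shows that \eqref{local} is $O(1)$ for $P\mid C$, and that for $P\nmid C$ it equals
\begin{equation}\label{expansion}
1+\frac{\chi h_1}{\sqrt{|P|}}+\frac{(\chi^2-1)h_2}{|P|}+\frac{Y^2(1+h_2)}{|P|}+O(|P|^{-5/4}).
\end{equation}
Because $1-z=\prod_P(1-z^{d(P)}/|P|)$, the series $\LL_V(\x)E(\x)/((1-y^2)E(y\x))$ has the Euler factors
\[
\prod_{i}\Big(1-\frac{\chi X_i}{\sqrt{|P|}}\Big)^{-1}\cdot\Big(1-\frac{Y^2}{|P|}\Big)^{-1}\prod_{i\le j}\frac{1-X_iX_j/|P|}{1-Y^2X_iX_j/|P|}.
\]
These are bounded away from zero on the polydisc, and they also have the expansion \eqref{expansion}. Let $H_{C,V}$ be the quotient of the two Euler products. Its factors are $1+O(|P|^{-5/4})$ for $P\nmid C$ and $O(1)$ for $P\mid C$, which proves the lemma.
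\end{proof}

Since $\Delta$ and $\delta$ are homogeneous, it follows that $U(y\x)\mathcal{G}_C=\sum_{V\in\HH}y^{d(V)}|V|^{-1/2}R_V$, where
\begin{equation}\label{RV}
R_V=\frac{y^6}{1-y^2}\,W\LL_VH_{C,V}\ \text{ if }U=W,\qquad
R_V=\frac{y^2K(\x)}{(1-y^2)K(y\x)}\,W_0\LL_VH_{C,V}\ \text{ if }U=W_0 .
\end{equation}
We split \eqref{dual} as
\[
S_U=S_U(V=0)+S_U(V=\square)+S_U(V\ne\square).
\]
The first part is $q^m[\x^\n]U\mathcal{D}_C$, the second comes from $R_1$, and the third comes from the $R_V$ with $V\ne1$.

\section{Main term}\label{seczero}

\begin{lemma}\label{zero}
The series $F_C=E\,\mathcal{D}_C$ satisfies $\|F_C\|\ll|C|^\epsilon$, and
\begin{equation}\label{sumC}
\sum_{C\in\M}\frac{\mu(C)}{|C|^2}F_C=\frac{\A}{\zeta_q(2)}.
\end{equation}
In particular $\|\A\|\ll1$. Moreover,
\[
S_W(V=0)=q^m[\x^\n]\Delta F_C,\qquad S_{W_0}(V=0)\ll q^m|C|^\epsilon .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{gauss}, $G(0,f)$ is $\phi(f)$ if $f$ is a square and $0$ otherwise. So $\mathcal{D}_C$ is the product over $P\nmid C$ of
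\[
1+\Big(1-\frac1{|P|}\Big)\sum_{b\ge1}\frac{h_{2b}}{|P|^b}=1+\frac{h_2}{|P|}+O(|P|^{-9/5}),
\]
with $h_b=\tau(P^b)$ as before and the estimate valid on the polydisc. The Euler factors of $E$ are $1-h_2/|P|+O(|P|^{-9/5})$, and the bound for $F_C$ follows.

Next, $\sum_{(C,f)=1}\mu(C)|C|^{-2}=\zeta_q(2)^{-1}\prod_{P\mid f}(1-|P|^{-2})^{-1}$. The left side of \eqref{sumC} is therefore
\[
\frac{E}{\zeta_q(2)}\prod_P\bigg(1+\Big(1+\frac1{|P|}\Big)^{-1}\sum_{b\ge1}\frac{h_{2b}}{|P|^b}\bigg),
\]
which is $\A/\zeta_q(2)$ by \eqref{A}. Finally $W\mathcal{D}_C=\Delta F_C$ and $W_0\mathcal{D}_C=(\delta/K)F_C$. The last assertion follows from \eqref{cauchy}, because
\[
\frac\delta K=\frac1{(1-x_1x_3)(1-x_2x_4)}-\frac1{(1-x_1x_4)(1-x_2x_3)}
\]
has bounded coefficients.
\end{proof}

\section{The contribution from square $V$}\label{secsquare}

\begin{lemma}\label{square}
Let $N=\max_in_i$. Then
\[
S_W(V=\square)\ll|C|^\epsilon q^{(m+N)/2},\qquad S_{W_0}(V=\square)\ll|C|^\epsilon q^{m/2+N}.
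\]
\end{lemma}

\begin{proof}
By \eqref{dual}, it is enough to bound $[\x^\n y^r]R_1$, uniformly in $r$, by $O(|C|^\epsilon q^{N/2})$ in the first case and by $O(|C|^\epsilon q^N)$ in the second.

Let $U=W$, and put $z_i=1-\sqrt q\,x_i=1/L_1(x_i)$. Vandermonde's formula gives $\Delta\LL_1=q^{-3}\det(z_i^{j-2})_{i,j\le4}$. Only the first column has denominators. Expanding along it, we get
\[
R_1=\sum_{i=1}^4\frac{L_1(x_i)}{1-y^2}\,J_i,\qquad\|J_i\|\ll|C|^\epsilon .
\]
The coefficients of $L_1(x_i)/(1-y^2)$ of degree at most $N$ in $x_i$ are at most $q^{N/2}$, so \eqref{cauchy} gives the claim.

Let $U=W_0$. Then $R_1=y^2\delta\LL_1EH_{C,1}/((1-y^2)K(y\x))$, and
\[
q\,\delta\LL_1=\big(L_1(x_1)-L_1(x_2)\big)\big(L_1(x_3)-L_1(x_4)\big).
\]
The four resulting terms are treated alike, so consider the one with $L_1(x_1)L_1(x_3)$. Replace $x_1,x_3$ by $x_1/\sqrt q,\,x_3/\sqrt q$. This divides the coefficient of $\x^\n y^r$ by $q^{(n_1+n_3)/2}\le q^N$. As $\rho^4<\sqrt q$, the three factors of $K(y\x)$ that involve $x_1$ or $x_3$ are now bounded away from zero on the polydisc. The term has thus become
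\[
\frac1{(1-x_1)(1-x_3)(1-y^2)(1-y^2x_2x_4)}\cdot J,\qquad\|J\|\ll|C|^\epsilon .
\]
Every coefficient of the fraction is $0$ or $1$, and \eqref{cauchy} again gives the claim.
\end{proof}

\section{The contribution from non-square $V$}\label{secnonsquare}

\begin{lemma}\label{nonsquare}
For $U\in\{W,W_0\}$ we have $S_U(V\ne\square)\ll|C|^\epsilon q^{|\n|/2}B(|\n|-m)$.
\end{lemma}

\begin{proof}
Since $W_0$ divides $W$, \eqref{RV} shows that $R_V=W_0\LL_VJ_V$, where $J_V$ is $H_{C,V}$ times a fixed polynomial, divided by $(1-y^2)K(y\x)$. For $|y|\le q^{-1/4}$ and $|x_i|<\rho$, this denominator is bounded away from zero. Cauchy's estimate in $y$ then gives $\|[y^t]J_V\|\ll|C|^\epsilon q^{t/4}$. By \eqref{transfer},
\[
[\x^\n y^r]\sum_{v\ge1}\sum_{V\in\HH_v}\frac{y^v}{q^{v/2}}R_V
\ll|C|^\epsilon\sum_{v=1}^rq^{v/2}\,q^{(r-v)/4}B(v)\ll|C|^\epsilon q^{r/2}B(r).
\]
Take $r=|\n|-m-j$. The $j$th term of \eqref{dual} contributes $O(|C|^\epsilon q^{|\n|/2-j}B(|\n|-m))$, and we sum over $j$.
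\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

We first sieve to square-free $D$, one coefficient at a time.

\begin{lemma}\label{coefficient}
Let $1\le k_i\le g+4$ and $n_i=g+4-k_i$ for $i=1,\dots,4$. Then
\[
\sum_{D\in\HH_{2g+1}}[\x^\n]W\LL_D=\frac{q^{2g+1}}{\zeta_q(2)}[\x^\n]\Delta\A+O(q^{2g-|\kk|/32}).
\]
\end{lemma}

\begin{proof}
By M\"obius inversion and \eqref{sumC}, the error is $\sum_{C\in\M}\mu(C)\mathcal{E}_C$, where
\[
\mathcal{E}_C=S_W(C,\,2g+1-2d(C),\,\n)-\frac{q^{2g+1}}{|C|^2}[\x^\n]\Delta F_C,
\]
and $S_W$ is an empty sum if $d(C)>g$. We bound $\mathcal{E}_C$ in two ways.

First, in the sum defining $S_W$ write $D=l^2D_0$ with $D_0\in\HH$. The degree of $D_0$ is odd, hence positive. By \eqref{imprim} we have $W\LL_{C^2D}=W_0\LL_{D_0}J$ with $\|J\|\ll|Cl|^\epsilon$. So \eqref{transfer} and Theorem \ref{upper} give $S_W\ll\sum_lq^{2g}|Cl|^{-2+\epsilon}$. With the bound for $\|F_C\|$, this yields
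\begin{equation}\label{first}
\mathcal{E}_C\ll q^{2g}|C|^{-2+\epsilon}.
\end{equation}

Second, note that $\max_i n_i\le g+3$ and $|\n|=4g+16-|\kk|\ge0$. For $d(C)\le g$, Lemmas \ref{zero}, \ref{square} and \ref{nonsquare} and Theorem \ref{upper} give
\begin{equation}\label{second}
\mathcal{E}_C\ll|C|^\epsilon\big(q^{3g/2}+q^{2g-|\kk|/2}\big)\ll|C|^\epsilon q^{2g-|\kk|/8}.
\end{equation}
For $d(C)>g$ the same bound follows from \eqref{first}.

Raising \eqref{first} to the power $\frac34$ and \eqref{second} to the power $\frac14$, we get $\mathcal{E}_C\ll q^{2g-|\kk|/32}|C|^{-3/2+\epsilon}$. This is summable over $C$.
\end{proof}

Now insert Lemma \ref{coefficient} into Lemma \ref{afe}. Since $\sum_\kk|\kk|^{16}q^{-|\kk|/32}$ converges, we obtain
\[
\sum_{D\in\HH_{2g+1}}L(\tfrac12,\chi_D)^4=\frac{q^{2g+1}}{\zeta_q(2)}\sum_{0\le n_1,\dots,n_4\le g+3}\nu(\kk)\,[\x^\n]\Delta\A+O(q^{2g}),
\]
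still with $k_i=g+4-n_i$. Extend the sum to all $\n\in\mathbb{Z}_{\ge0}^4$. Each added term has $|\n|\ge g+4$, and so $|k_i|\le|\n|$ for all $i$. By \eqref{cauchy} these terms total $O(\sum_\n|\n|^{16}\rho^{-|\n|})=O(1)$. By the definition of $\nu$, the extended sum is $\langle\Psi\rangle$, where
\begin{equation}\label{Psi}
\Psi(\uu)=e^{(g+4)\sigma}(\Delta\A)(e^{-\uu}).
\end{equation}
Thus the fourth moment is $q^{2g+1}\langle\Psi\rangle/\zeta_q(2)+O(q^{2g+1})$, and $\langle\Psi\rangle$ is a polynomial in $g$. In the Appendix we check that it equals $Q(2g+1)$ and compute its three leading coefficients. This gives \eqref{full} and \eqref{three}. \qed

\section{Proof of the upper bound}\label{secupper}

We now prove Theorem \ref{upper}. The functional equation lets us restrict $a$ and $b$.

\begin{lemma}\label{reflect}
For $m\ge1$ we have $\max_{a,b}\beta_m(a,b)\ll\max_{0\le a,b\le m/2+2}\beta_m(a,b)$.
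\end{lemma}

\begin{proof}
Write $m=2g+1$ or $m=2g+2$, and define $s_D^*$ like $s_D$, with $L_D^*$ in place of $L_D$. Replacing $x_i$ by $1/x_i$ multiplies $w$ by $-x_i^{-4}$, so \eqref{fe} gives
\[
s_D^*(a,b)=-s_D^*(2g+4-a,b)=-s_D^*(a,2g+4-b).
\]
Hence $\sum_{D\in\HH_m}s_D^*(a,b)^2$ attains its maximum at some $a,b\le g+2$. For odd $m$ we have $s_D^*=s_D$ and are done. For even $m$, apply the triangle inequality in $\ell^2(\HH_m)$ to each of
\[
s_D(a,b)=\sum_{i,j\in\{0,1\}}\frac{s_D^*(a-i,b-j)}{(-\sqrt q)^{i+j}},\qquad
s_D^*(a,b)=\sum_{i,j\ge0}\frac{s_D(a-i,b-j)}{(\sqrt q)^{i+j}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $1\le m\le r$ and $0\le a,b\le m/2+2$. Let $p\ge4$ be an integer to be chosen, and let $\pi_q(p)$ be the number of monic irreducibles of degree $p$. No implied constant below depends on $p$.

As in \cite{Li}, we compare $D$ with $P^2D$, where $d(P)=p$. By \eqref{imprim},
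\[
s_D(a,b)^2\ll s_{P^2D}(a,b)^2+q^{-p}\big(s_D(a-p,b)^2+s_D(a,b-p)^2+s_D(a-p,b-p)^2\big).
\]
Sum this over $D\in\HH_m$ and average over $P$. The polynomials $P^2D$ are distinct elements of $\M_{m+2p}$, so by positivity
\[
\beta_m(a,b)\ll\frac{q^{-m}}{\pi_q(p)}\sum_{D\in\M_{m+2p}}s_D(a,b)^2+q^{-p}B(r).
\]
The sum on the right is $S_{W_0}(1,m+2p,\n)$ with $\n=(a,b,a,b)$. Here $|\n|\le2m+8$, so $|\n|-(m+2p)\le r$. By Lemmas \ref{zero}, \ref{square} and \ref{nonsquare}, the sum is
\[
\ll q^{m+2p}+q^{m+p}+q^mB(r).
\]
Since $\pi_q(p)\le q^p$, it follows that $\beta_m(a,b)\ll q^{2p}+B(r)/\pi_q(p)$. By Lemma \ref{reflect}, there is therefore a constant $\kappa$, depending only on $q$, such that
\[
B(r)\le\kappa q^{2p}+\frac{\kappa}{\pi_q(p)}B(r).
\]
Fix $p$ with $\pi_q(p)\ge2\kappa$. As $B(r)$ is finite, we conclude that $B(r)\le2\kappa q^{2p}$ for every $r$.
\end{proof}

\section{Appendix}

\subsection{Comparison with the conjectured polynomial}

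We show that $Q(2g+1)=\langle\Psi\rangle$, with $\Psi$ as in \eqref{Psi}. Each factor of $W(e^{-\uu})$ is a linear form times a holomorphic function equal to $1$ at the origin. Hence $e^{4\sigma}W(e^{-\uu})=16\,\Pi\,\Omega$, with $\Omega$ holomorphic and $\Omega(0)=1$. The left side is odd in each variable, as in the proof of Lemma \ref{afe}, so $\Omega$ is even in each variable. The integrand of \eqref{Q} is $\Psi\Pi/(16\,\Omega\,(u_1u_2u_3u_4)^9)$, and so
\[
Q(2g+1)=\frac1{4!}\,[(u_1u_2u_3u_4)^8]\ \Psi\,\Pi/\Omega .
\]
Only the part of $\Psi$ that is odd in every variable contributes. Like $\Psi$, this part is alternating under permutations, so it vanishes when $u_i=0$ or $u_i=\pm u_j$. It therefore equals $\Pi\Psi_1$, with $\Psi_1$ holomorphic near $0$ and $\Psi_1(0)=\langle\Psi\rangle$. Now $\Pi^2=\det(u_i^{2j-1})^2$ is homogeneous of degree $32$, and its coefficient of $(u_1u_2u_3u_4)^8$ is $4!$. Thus $Q(2g+1)=\Psi_1(0)/\Omega(0)=\langle\Psi\rangle$.

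\subsection{The three leading coefficients}

Let $A$, $A_1$ and $A_{12}$ be the values at $\uu=0$ of $\A(e^{-\uu})$ and of its derivatives $\partial/\partial u_1$ and $\partial^2/\partial u_1\partial u_2$. Put $h=g+\frac52$, $\sigma_2=\sum_iu_i^2$ and $\Theta=e^{h\sigma}\prod_{i<j}(u_j-u_i)$. We have
\[
e^{-u_i}-e^{-u_j}=e^{-(u_i+u_j)/2}(u_j-u_i)\Big(1+\frac{(u_j-u_i)^2}{24}+\cdots\Big),\qquad
\sum_{i<j}(u_j-u_i)^2=4\sigma_2-\sigma^2 .
\]
Since $\A$ is symmetric, there is a constant $c$ such that
\[
\Psi=\Theta\cdot\Big(A+A_1\sigma+\Big(\frac{A_{12}}2-\frac A{24}\Big)\sigma^2+c\,\sigma_2+\text{terms of degree at least }3\Big).
\]
By homogeneity, the terms of degree at least $3$ contribute $O(h^7)$ to $\langle\Psi\rangle$. With $1/k!=0$ for $k<0$, Vandermonde's formula gives
\[
\langle\Theta\rangle=h^{10}\det\Big(\frac1{(2i-j)!}\Big)_{i,j\le4}=h^{10}\,\frac{\prod_{i<j}(2j-2i)}{1!\,3!\,5!\,7!}=\frac{h^{10}}{4725}.
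\]
Multiplying $\Theta$ by $\sigma$ amounts to differentiating in $h$. Also $\langle u_i^2\Theta\rangle=0$ for each $i$, because it is the coefficient in the alternating series $\Theta$ of a monomial with a negative or a repeated exponent. Hence
\[
4725\,\langle\Psi\rangle=Ah^{10}+10A_1h^9+\Big(45A_{12}-\frac{15}4A\Big)h^8+O(h^7).
\]
Substituting $h=g+\frac52$ gives \eqref{three} with
\begin{equation}\label{coeffs}
a_{10}=\frac A{4725\,\zeta_q(2)},\qquad
a_9=\frac{10A+4A_1}{1890\,\zeta_q(2)},\qquad
a_8=\frac{74A+60A_1+12A_{12}}{1260\,\zeta_q(2)}.
\end{equation}
After the change of variables $u_j=z_j\log q$, these are the numbers $b_{10},b_9,b_8$ with which Florea identifies her coefficients in the appendix of \cite{F4}.

\begin{thebibliography}{99}

\bibitem{AK1} J. C. Andrade and J. P. Keating, \emph{The mean value of $L(\frac12,\chi)$ in the hyperelliptic ensemble}, J. Number Theory 132 (2012).

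\bibitem{AK2} J. C. Andrade and J. P. Keating, \emph{Conjectures for the integral moments and ratios of $L$-functions over function fields}, J. Number Theory 142 (2014).

\bibitem{BDPW} J. Bergstr\"om, A. Diaconu, D. Petersen and C. Westerland, \emph{Hyperelliptic curves, the scanning map, and moments of families of quadratic $L$-functions}, arXiv:2302.07664.

\bibitem{BG} D. Bump and A. Gamburd, \emph{On the averages of characteristic polynomials from classical groups}, Comm. Math. Phys. 265 (2006).

\bibitem{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and N. C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. 91 (2005).

\bibitem{DPP} A. Diaconu, V. Pa\c{s}ol and A. A. Popa, \emph{Quadratic Weyl group multiple Dirichlet series of type $D_4^{(1)}$}, arXiv:2111.11062.

\bibitem{F1} A. Florea, \emph{Improving the error term in the mean value of $L(\frac12,\chi)$ in the hyperelliptic ensemble}, Int. Math. Res. Not. (2017); arXiv:1505.03094.

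\bibitem{F23} A. Florea, \emph{The second and third moment of $L(\frac12,\chi)$ in the hyperelliptic ensemble}, Forum Math. 29 (2017); arXiv:1507.02640.

\bibitem{F4} A. Florea, \emph{The fourth moment of quadratic Dirichlet $L$-functions over function fields}, Geom. Funct. Anal. 27 (2017); arXiv:1609.01262.

\bibitem{J} M. Jutila, \emph{On the mean value of $L(\frac12,\chi)$ for real characters}, Analysis 1 (1981).

\bibitem{KS} J. P. Keating and N. C. Snaith, \emph{Random matrix theory and $L$-functions at $s=1/2$}, Comm. Math. Phys. 214 (2000).

\bibitem{Li} X. Li, \emph{Moments of quadratic twists of modular $L$-functions}, Invent. Math. 237 (2024); arXiv:2208.07343.

\bibitem{MPPRW} J. Miller, P. Patzt, D. Petersen and O. Randal-Williams, \emph{Uniform twisted homological stability}, arXiv:2402.00354.

\bibitem{R} M. Rosen, \emph{Number theory in function fields}, Graduate Texts in Mathematics 210, Springer, 2002.

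\bibitem{Sa} W. Sawin, \emph{A representation theory approach to integral moments of $L$-functions over function fields}, Algebra Number Theory 14 (2020); arXiv:1810.01303.

\bibitem{Sh} Q. Shen, \emph{The fourth moment of quadratic Dirichlet $L$-functions}, Math. Z. 298 (2021).

\bibitem{SS} Q. Shen and J. Stucky, \emph{The fourth moment of quadratic Dirichlet $L$-functions II}, arXiv:2402.01497.

\bibitem{S1} K. Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$}, Ann. of Math. 152 (2000).

\bibitem{S2} K. Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. 170 (2009).

\bibitem{SY} K. Soundararajan and M. P. Young, \emph{The second moment of quadratic twists of modular $L$-functions}, J. Eur. Math. Soc. 12 (2010).

\end{thebibliography}

\end{document}
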